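\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\w}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\wed}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\rd}{\partial}
\newcommand{\rdb}{\overline{\partial}}
\newcommand{\Rq}{R^qf_*\Om_{X/Y}^n(E)}

\begin{document}

\title[Higher direct images and harmonic theory on the fibers]
{Positivity of higher direct images \\ by harmonic theory on the fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
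We give a short proof of the theorem of Mourougane and Takayama: under a
smooth proper K\"ahler morphism, the higher direct images of the relative
adjoint bundle of a Nakano semi-positive bundle are locally free and Nakano
semi-positive. All the analysis is done on the compact fibers. One identity
for the Chern connection gives both the local freeness, through Gronwall's
lemma, and the curvature, as a sum of two squares.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the following theorem of
Mourougane and Takayama \cite[1.1]{MT}.

\begin{thm} \label{main}
Let $f : X \lra Y$ be a proper surjective holomorphic submersion of complex
manifolds, with fibers of dimension $n$, and let $\w$ be a closed real
$(1,1)$-form on $X$ which is positive on every fiber. Let $(E,h)$ be a Nakano
semi-positive holomorphic vector bundle on $X$. Then for every $q \ge 0$ the
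sheaf $\Rq$ is locally free, and its Hodge metric is Nakano semi-positive.
\end{thm}

A relative K\"ahler form in the sense of \cite{MT} is such a form $\w$, so
every smooth proper K\"ahler morphism is covered. The {\it Hodge metric} gives
to a class in $H^q(X_y, \Om_{X_y}^n(E))$, where $X_y = f^{-1}(y)$, the
$L^2$-norm of its harmonic representative. It coincides with the metric of
\cite{MT} (Remark \ref{same}).

For trivial $E$, the positivity goes back to Griffiths \cite{Gr}. For a line
bundle and $q=0$, the theorem is due to Berndtsson \cite{B}, and the local
freeness comes from an Ohsawa--Takegoshi type extension theorem. The proof in
\cite{MT} combines Berndtsson's computation with Takegoshi's harmonic theory on
the non-compact total space and his injectivity theorem \cite{Tk}.

Later approaches are of two kinds. Wang \cite{W} and
Berndtsson--P\u{a}un--Wang \cite{BPW} compute the curvature of higher direct
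images by fiberwise harmonic forms, on a base where the dimension of the
cohomology is assumed constant. In this way Wang obtains Griffiths
semi-positivity under a weaker hypothesis on $E$, and Nakano semi-positivity
under an extra condition on the harmonic forms. The other approach is by
$L^2$-estimates on the total space. Huang \cite{H} derives local freeness from
an extension theorem. Qing--Zhou--Zhu \cite{QZZ} treat line bundles with
singular metrics, using a harmonic theory of Takegoshi's type and the
description of Nakano positivity in \cite{DNWZ}.

Let us explain what is simpler here. We use no harmonic theory or
$L^2$-estimate on the total space, and no injectivity or extension theorem.
Besides Hodge theory on compact manifolds, we quote two classical results on
families (Theorems \ref{KS} and \ref{Grauert}), neither of which involves
positivity. The rest comes from integrating the Leibniz rule \eqref{basic}
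along the fibers, in three degrees. In degree $0$ on $Y$, it is the Bochner
formula. In degree $1$, it shows that the matrix $M$ of the differential on the
eigenforms with small eigenvalues satisfies $|dM| \le C|M|$. Hence $M$ stays
zero and the cohomology does not jump. In degree $2$, it is the curvature
formula. This holds at every point of $Y$, so the splitting of
$f_*\Om_{X/Y}^{n-q}(E)$ and the passage to general fibers in \cite{MT} are also
unnecessary.

Several ingredients are borrowed. Lemma \ref{bochner} is classical (see
\cite{E}\,\cite{Tk}), and we prove it by Siu's method \cite{S}. The forms
$\mu_j, \eta_j, \nu_j$ and the normalization in Proposition \ref{normal} are
Berndtsson's idea \cite[\S 4]{B}, adapted to $q>0$ in \cite[\S 6]{MT}.
Descriptions of the connection like Lemma \ref{conn} are in \cite[\S 3]{BPW}
and \cite[\S 3]{W}. The steps which we have not seen elsewhere are the proofs
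of Proposition \ref{const} and of Lemma \ref{coef}\,(1). These two replace
Takegoshi's theory.

\section{Preliminaries}

\subsection{Set up} \label{setup}

The theorem is local on $Y$. We take for $Y$ a ball in $\BC^m$ centered at $0$,
with coordinates $t = (t_1, \ldots, t_m)$, and shrink it when necessary. We
write $\w^{[k]} = \w^k/k!$ and $c_p = (\ai)^{p^2}$, and we always have
$$ p + q = n. $$
Inner products $(\ ,\ )$, norms $\|\ \|$ and adjoints of differential operators
are taken in $L^2$ on a fiber $X_t$, with respect to $\w|_{X_t}$. Forms on $X$
are first restricted, that is, pulled back, to $X_t$.

A smooth family of forms on the fibers is the restriction of a form on $X$ of
the same bidegree, called a {\it representative}. A form on $X$ whose
restriction to every fiber is zero can be written as
$$ \sum dt_j \wed a_j + \sum d\bar t_j \wed b_j. $$
Both facts are clear in local coordinates and follow globally by a partition of
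unity. The restrictions of $a_j$ and $b_j$ to the fibers are unique, as one
sees by contracting with lifts of $\rd/\rd t_j$ and $\rd/\rd \bar t_j$. We
refer to this as {\it comparing coefficients}.

Integration along the fibers $f_*$ lowers the bidegree by $(n,n)$, commutes
with $d$ and $\rdb$, and is linear over the forms on $Y$. For $\alpha$ of degree
$2n$, $f_*\alpha$ is the function $\int_{X_t}\alpha$. For $\alpha$ of degree
$2n+1$, the value of $f_*\alpha$ on a vector field of $Y$ is
$\int_{X_t} v \lrcorner\, \alpha$, where $v$ is any lift of that field.

\subsection{Hermitian vector bundles}

For forms with values in a Hermitian bundle, $\{\alpha,\beta\}$ denotes the
sesquilinear pairing given by the metric and the product
$\alpha \wed \bar\beta$. Let $D = \rd_h + \rdb$ be the Chern connection of $E$,
and write $D^2 = \Th_h = \sum \Th_{ab}\, dz_a \wed d\bar z_b$ in local
coordinates of $X$. Nakano semi-positivity means that the Hermitian form
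$$ \sum \rd/\rd z_a \ot e_a \longmapsto \sum h(\Th_{ab}e_a, e_b) $$
on $G = T_X \ot E$ is semi-positive. Fix a Hermitian metric on $G$, and let $S$
be the semi-positive square root of the endomorphism representing this form.
Put $\theta_a e = S(\rd/\rd z_a \ot e)$, so that
$\Th_{ab} = \theta_b^*\theta_a$. Then $\theta = \sum \theta_a dz_a$ is a global
$(1,0)$-form with values in $\mathrm{Hom}(E,G)$. It is continuous, and will
never be differentiated. With $\theta^* = \sum \theta_b^* d\bar z_b$ and
$\theta\alpha = \theta \wed \alpha$, we have
$$
 D^2\alpha = -\theta^* \wed \theta\alpha, \qquad
 \{D^2\alpha, \beta\} = (-1)^{\deg\alpha}\{\theta\alpha, \theta\beta\}
$$
for $E$-valued forms $\alpha, \beta$ on $X$. As $d\w = 0$, the Leibniz rule
gives our basic identity
\begin{equation} \label{basic}
 d\big(\w^{[k]} \wed \{D\alpha, \beta\}\big)
 = (-1)^{\deg\alpha}\, \w^{[k]} \wed
   \big(\{\theta\alpha, \theta\beta\} - \{D\alpha, D\beta\}\big).
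\end{equation}

We also recall some linear algebra on a fiber (\cite[\S 1.2]{Huy}), valid for
forms with values in any Hermitian bundle. The map $L\sg = \w^{[q]} \wed \sg$
is a pointwise isometry from $(p,0)$-forms onto $(n,q)$-forms. For
$(p,0)$-forms $\sg, \tau$ and an $(n,q)$-form $u$,
\begin{equation} \label{HR0}
 (\sg,\tau) = c_p \int_{X_t} \w^{[q]} \wed \{\sg,\tau\}, \qquad
 (u, L\tau) = c_p \int_{X_t} \{u,\tau\}.
\end{equation}
For $(p-1,1)$-forms $\eta, \eta'$,
\begin{equation} \label{HR1}
 c_p \int_{X_t} \w^{[q]} \wed \{\eta,\eta'\}
 = (\w^{[q+1]} \wed \eta,\, \w^{[q+1]} \wed \eta') - (\eta,\eta').
\end{equation}
To check \eqref{HR1}, we may take $\eta = \eta' = \eta_0 + \w \wed \xi$ with
$\eta_0$ primitive, i.e., $\w^{q+1} \wed \eta_0 = 0$. By the Hodge--Riemann
relations, both sides are then $(q+1)(q+2)\|\xi\|^2 - \|\eta_0\|^2$.

\subsection{Two classical theorems}

Both hold for any proper holomorphic submersion $f$.

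\begin{thm}[Kodaira--Spencer \cite{KS}; see {\cite[\S 7.1]{Kd}}] \label{KS}
Let $\Delta_t$ be a smooth family of non-negative self-adjoint operators of
Laplace type, acting on the restrictions to $X_t$ of a smooth Hermitian bundle
on $X$. Suppose that $\ep > 0$ is not an eigenvalue of $\Delta_0$. Then, after
shrinking $Y$, there are smooth sections over $X$ which restrict on each $X_t$
to an orthonormal basis of the sum of the eigenspaces of $\Delta_t$ with
eigenvalue less than $\ep$.
\end{thm}

\begin{thm}[Grauert; see {\cite[10.5.5]{GR}, \cite[III.4.12]{BS}}]
\label{Grauert}
Let $\CE$ be a holomorphic vector bundle on $X$ such that
$\dim H^q(X_t, \CE|_{X_t})$ is constant. Then $R^qf_*\CE$ is locally free, and
restriction identifies its fiber at $t$ with $H^q(X_t, \CE|_{X_t})$.
\end{thm}

In particular $\Rq = 0$ for $q > n$, and we assume $0 \le q \le n$ from now on.

\section{Harmonic theory on the fibers}

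\subsection{A single fiber}

On $X_t$, we consider the complex $(A^{\bullet,0}(X_t,E), \rd_h)$ of smooth
$E$-valued $(\bullet,0)$-forms, and its Laplacian
$\Delta_t = \rd_h\rd_h^* + \rd_h^*\rd_h$. Let $F^p_t$ be the kernel of
$\Delta_t$ on $(p,0)$-forms.

\begin{lem} \label{bochner}
On $X_t$ the following hold.

(1) $\rdb^* L = \ai\, L\rd_h$ and $\rdb L = -\ai\, L\rd_h^*$. Hence
$L\Delta_tL^{-1}$ is the Dolbeault Laplacian, and $L$ maps $F^p_t$
isometrically onto the space of harmonic $(n,q)$-forms.

(2) For every $\sg \in A^{p,0}(X_t,E)$,
$$ \|\rd_h\sg\|^2 + \|\rd_h^*\sg\|^2 = \|\rdb\sg\|^2 + \|\theta\sg\|^2. $$

(3) A $(p,0)$-form $\sg$ lies in $F^p_t$ if and only if $D\sg = 0$. In that
case $\theta\sg = 0$.
\end{lem}

\begin{proof}
(1) Let $u$ be of type $(n,q-1)$ and $\sg$ of type $(p,0)$. By \eqref{HR0},
Stokes' theorem and $c_{p+1} = (-1)^p\ai\, c_p$,
$$
 (\rdb u, L\sg) = c_p\int_{X_t} \{\rdb u, \sg\}
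 = (-1)^p c_p \int_{X_t} \{u, \rd_h\sg\} = (u, \ai\, L\rd_h\sg).
$$
This is the first formula. The second follows by taking adjoints, since $L$ is
unitary.

(2) By (1), $\|\rd_h^*\sg\| = \|\w^{[q]} \wed \rdb\sg\|$. This settles the case
$q=0$, where $\rd_h\sg$ and $\theta\sg$ vanish by degree. For $q \ge 1$, we
integrate \eqref{basic} over $X_t$, with $\alpha = \beta = \sg$ and $k = q-1$.
The terms pairing $\rd_h\sg$ with $\rdb\sg$ vanish by bidegree. So \eqref{HR0}
and \eqref{HR1}, with $p+1$ in place of $p$, give
$$
 0 = \|\theta\sg\|^2 - \|\rd_h\sg\|^2
     - \|\w^{[q]} \wed \rdb\sg\|^2 + \|\rdb\sg\|^2.
$$

(3) If $\Delta_t\sg = 0$, then all four terms in (2) vanish. Conversely,
$D\sg = 0$ gives $\rd_h\sg = 0$ and $\rdb\sg = 0$, hence also
$\rd_h^*\sg = 0$ by (1).
\end{proof}

\subsection{Local freeness}

\begin{prop} \label{const}
After shrinking $Y$, there are for each $p$ smooth $E$-valued $(p,0)$-forms on
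$X$ which restrict to an orthonormal basis of $F^p_t$ for every $t$.
Consequently $\Rq$ is locally free, with fibers $H^q(X_t,\Om^n_{X_t}(E))$.
\end{prop}

\begin{proof}
Take $\ep > 0$ smaller than all positive eigenvalues of $\Delta_0$, in all
degrees. Let $V_t \subset \bigoplus_p A^{p,0}(X_t,E)$ be the sum of the
eigenspaces of $\Delta_t$ with eigenvalue less than $\ep$. By Theorem \ref{KS},
applied in each degree, there are forms $\sg_1, \ldots, \sg_\ell$ on $X$, each
of some type $(p,0)$, which restrict to an orthonormal basis of every $V_t$. It
suffices to show that $\Delta_t = 0$ on $V_t$.

The operators $\rd_h$ and $\rd_h^*$ commute with $\Delta_t$, so they preserve
$V_t$. Put
$$ M_{ab}(t) = (\rd_h\sg_a, \sg_b), \qquad |M|^2 = \sum |M_{ab}|^2. $$
Then $M(0) = 0$ by the choice of $\ep$, and
$\sum\|\rd_h\sg_a\|^2 = \sum\|\rd_h^*\sg_a\|^2 = |M|^2$. By Lemma
\ref{bochner}\,(2), on every fiber
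\begin{equation} \label{small}
 \|D\sg_a\|^2 + \|\theta\sg_a\|^2
 = 2\|\rd_h\sg_a\|^2 + \|\rd_h^*\sg_a\|^2 \le 3|M|^2.
\end{equation}

The entry $M_{ab}$ is identically zero unless $\sg_a$ and $\sg_b$ have degrees
$p-1$ and $p$ for some $p$. In that case
$M_{ab} = c_p f_*(\w^{[q]} \wed \{D\sg_a,\sg_b\})$, because $\rdb\sg_a$ does
not contribute by bidegree. Let $x$ be one of the real coordinates of $Y$, and
$v$ a smooth real lift of $\rd/\rd x$ to $X$. By \eqref{basic},
$$
 \frac{\rd M_{ab}}{\rd x} = (-1)^{p-1} c_p \int_{X_t} v \lrcorner
 \Big(\w^{[q]} \wed
 \big(\{\theta\sg_a,\theta\sg_b\} - \{D\sg_a, D\sg_b\}\big)\Big).
$$
We expand the contraction by the Leibniz rule. In each term $v$ acts on one
factor only. So at least one of $\theta\sg_a, \theta\sg_b, D\sg_a, D\sg_b$
appears uncontracted, and enters the integral only through its restriction to
$X_t$. That factor is controlled by \eqref{small}. The other factors are
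continuous forms on $X$, hence uniformly bounded after shrinking $Y$, as $f$ is
proper. The Cauchy--Schwarz inequality now gives
$$ |dM| \le C|M| $$
with $C$ independent of $t$. Since $M(0) = 0$, Gronwall's lemma along the rays
from $0$ shows that $M \equiv 0$. Thus $\rd_h$ and $\rd_h^*$ vanish on $V_t$,
and so does $\Delta_t$.

In particular $\dim H^q(X_t,\Om^n_{X_t}(E)) = \dim F^p_t$ is constant, and
Theorem \ref{Grauert} applies.
\end{proof}

\section{The Hodge metric}

\subsection{Definition}

We fix $q$. By Proposition \ref{const}, the spaces $F_t = F^p_t$ form a smooth
vector bundle $F$ with the smooth metric $g(\sg,\tau) = (\sg,\tau)$. We
identify $F$ with $\Rq$ fiber by fiber, by $\sg \mapsto [L\sg]$. By Lemma
\ref{bochner}\,(1), $g$ is the Hodge metric.

By Dolbeault's theorem, a holomorphic section of $\Rq$ is, locally on $Y$, of
the form $t \mapsto [u|_{X_t}]$, where $u$ is a smooth $E$-valued $(n,q)$-form
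on $X$ with
\begin{equation} \label{holo}
 \rdb u = \sum dt_j \wed a_j
\end{equation}
for some forms $a_j$. Its coordinates in a smooth orthonormal frame $(\sg_a)$
of $F$ are the smooth functions $(u, L\sg_a)$. Hence our identification is an
isomorphism of smooth bundles. We give $F$ the holomorphic structure of $\Rq$,
and denote by $D_g$ the Chern connection of $(F,g)$.

\begin{rem} \label{same}
In \cite[5.1]{MT}, the norm of a class on $X_t$ is defined as $\|\sg\|$, for a
holomorphic $p$-form $\sg$ obtained from Takegoshi's theory. This form is
$\rd_h$-closed, and $L\sg$ represents the class up to a constant of modulus one
(\cite[4.4, 4.7]{MT}). By Lemma \ref{bochner}\,(3) it lies in $F_t$, so that
metric is $g$. This comparison is known (see the introduction of \cite{Y}), and
is not used below.
\end{rem}

\subsection{The metric connection}

We use the same letter for a smooth section $\sg$ of $F$ and for a chosen
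representative in $A^{p,0}(X,E)$. By Lemma \ref{bochner}\,(3), $D\sg$ and
$\theta\sg$ restrict to zero on all fibers. So on $X$ we can write
\begin{equation} \label{expand}
 D\sg = \sum dt_j \wed (\mu_j + \eta_j) + \sum d\bar t_j \wed \nu_j, \qquad
 \theta\sg = \sum dt_j \wed \gamma_j.
\end{equation}
Here $\mu_j, \nu_j$ are of type $(p,0)$, $\eta_j$ is of type $(p-1,1)$, and
$\gamma_j$ is a continuous $G$-valued $(p,0)$-form. We write $\mu_j(\sg)$, and
so on, when several sections are involved.

\begin{lem} \label{coef}
On every fiber $X_t$,

(1) $\nu_j \in F_t$ and $\rd_h\mu_j = 0$,

(2) {\rm (cf.\ \cite[4.3]{B})} $\w^{[q+1]} \wed \eta_j$ is $\rdb$-exact.
\end{lem}

\begin{proof}
(1) By \eqref{expand}, the equation $D^2\sg = -\theta^* \wed \theta\sg$ reads
$$
 -\sum dt_j \wed D(\mu_j + \eta_j) - \sum d\bar t_j \wed D\nu_j
 = \sum dt_j \wed \theta^* \wed \gamma_j.
$$
Comparing coefficients, we get $D\nu_j = 0$ and
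$D(\mu_j+\eta_j) = -\theta^* \wed \gamma_j$ on $X_t$. The first equation means
$\nu_j \in F_t$, by Lemma \ref{bochner}\,(3). The $(p+1,0)$-part of the second
is $\rd_h\mu_j = 0$.

(2) The form $\w^{[q+1]} \wed \sg$ is of type $(n+1,q+1)$, so it can be written
as $\sum dt_j \wed a_j$. Applying $\rdb$ and comparing coefficients, we get
$\w^{[q+1]} \wed \eta_j = -\rdb a_j$ on $X_t$.
\end{proof}

\begin{lem} \label{conn}
For smooth sections $\sg, \tau$ of $F$, with any representatives,
\begin{align*}
 g(D_g\sg, \tau)
 &= \sum (\mu_j(\sg), \tau)\, dt_j + \sum (\nu_j(\sg), \tau)\, d\bar t_j \\
 &= c_p f_*\big(\w^{[q]} \wed \{D\sg, \tau\}\big).
\end{align*}
\end{lem}

\begin{proof}
The second equality follows from \eqref{expand} and \eqref{HR0}, since the
$\eta_j$ do not contribute by bidegree. We prove the first, writing
$D_g = \sum dt_j \nabla_j + \sum d\bar t_j \nabla_{\bar j}$.

Let $u$ be an $(n,q)$-form on $X$ with
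$\rdb u = \sum dt_j \wed a_j + \sum d\bar t_j \wed b_j$, and let $s$ be the
section $t \mapsto [u|_{X_t}]$ of $F$. On each fiber $u - Ls$ is $\rdb$-exact,
while $L\tau$ and $L\mu_j(\tau)$ are $\rdb^*$-closed by Lemmas
\ref{bochner}\,(1) and \ref{coef}\,(1). Hence $g(s,\tau) = c_p f_*\{u,\tau\}$
and $(u, L\mu_j(\tau)) = (s,\mu_j(\tau))$. Integrating
$\rdb\{u,\tau\} = \{\rdb u,\tau\} + (-1)^{n+q}\{u,\rd_h\tau\}$ along the
fibers, we obtain
$$
 g(\nabla_{\bar j}s, \tau) + g(s, \nabla_j\tau)
 = \frac{\rd}{\rd \bar t_j}\, g(s,\tau)
 = (b_j, L\tau) + (s, \mu_j(\tau)).
$$
First let $s$ run through a holomorphic frame, with $u$ as in \eqref{holo}.
Then $\nabla_{\bar j}s = 0$ and $b_j = 0$, so $\nabla_j\tau$ is the orthogonal
projection of $\mu_j(\tau)$ to $F_t$, for every $\tau$. The terms containing
$\nabla_j\tau$ and $\mu_j(\tau)$ therefore cancel for every $u$. Now take
$u = \w^{[q]} \wed \sg$. Then $s = \sg$ and $b_j = L\nu_j(\sg)$ on the fibers,
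so $g(\nabla_{\bar j}\sg,\tau) = (\nu_j(\sg),\tau)$.
\end{proof}

\section{Normal representatives, and the proof of Theorem \ref{main}}

\subsection{Existence of normal representatives}

\begin{prop}[cf.\ {\cite[4.2]{B}, \cite[6.3]{MT}}] \label{normal}
Every vector of $F_0$ extends to a smooth section $\sg$ of $F$ with
$D_g\sg = 0$ at $t=0$, having a representative such that
$$
 \nu_j = 0, \qquad \mu_j = 0, \qquad \w^{[q+1]} \wed \eta_j = 0
 \qquad \text{on } X_0, \text{ for all } j.
$$
\end{prop}

\begin{proof}
An extension with $D_g\sg = 0$ at $0$ exists for any connection. Take any
representative of it. By Lemma \ref{conn}, the restrictions of $\nu_j$ and
$\mu_j$ to $X_0$ are orthogonal to $F_0$. By Lemma \ref{coef}\,(1) and the
Hodge decomposition for $\Delta_0$, it follows that $\nu_j = 0$ and that
$\mu_j$ is $\rd_h$-exact on $X_0$. If $p = 0$, there is nothing more to do.

Otherwise, Lemma \ref{coef}\,(2) gives $\beta_j \in A^{p-1,0}(X_0,E)$ with
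$\w^{[q+1]} \wed \eta_j = \rdb L\beta_j$. Let $\zeta_j$ be the solution of
$\rd_h\zeta_j = \mu_j - \rd_h\beta_j$ on $X_0$ of minimal norm. Then
$\rd_h^*\zeta_j = 0$, that is, $\rdb L\zeta_j = 0$. So
$\xi_j = \beta_j + \zeta_j$ satisfies
$$
 \mu_j - \rd_h\xi_j = 0, \qquad \w^{[q+1]} \wed (\eta_j - \rdb\xi_j) = 0
 \qquad \text{on } X_0.
$$
Extend the $\xi_j$ to smooth $(p-1,0)$-forms on $X$, and replace $\sg$ by
$\sg + \sum dt_j \wed \xi_j$. This represents the same section, and changes
$(\mu_j,\eta_j,\nu_j)$ into
$(\mu_j - \rd_h\xi_j,\, \eta_j - \rdb\xi_j,\, \nu_j)$.
\end{proof}

\subsection{Nakano semi-positivity}

We write the curvature of $(F,g)$ as
$\Th_g = \sum \Th^g_{jk}\, dt_j \wed d\bar t_k$.

\begin{proof}[Proof of Theorem \ref{main}]
The local freeness is Proposition \ref{const}. Let $\sg$ and $\tau$ be as in
Proposition \ref{normal}, and apply $d$ to the formula of Lemma \ref{conn}.
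Since $D_g\sg = 0$ at $0$, the identity \eqref{basic} gives
$$
 g(\Th_g\sg,\tau) = (-1)^p c_p\, f_*\Big(\w^{[q]} \wed
 \big(\{\theta\sg,\theta\tau\} - \{D\sg,D\tau\}\big)\Big)
 \qquad \text{at } t=0.
$$
We insert \eqref{expand}, and use
$\{dt_j \wed \alpha, dt_k \wed \beta\}
 = (-1)^p dt_j \wed d\bar t_k \wed \{\alpha,\beta\}$ for $p$-forms
$\alpha,\beta$. The terms containing some $\mu_j$ or $\nu_j$ integrate to zero
over $X_0$. There remains
\begin{align*}
 g(\Th^g_{jk}\sg,\tau)
 &= c_p \int_{X_0} \w^{[q]} \wed
   \big(\{\gamma_j(\sg),\gamma_k(\tau)\} - \{\eta_j(\sg),\eta_k(\tau)\}\big) \\
 &= (\gamma_j(\sg),\gamma_k(\tau)) + (\eta_j(\sg),\eta_k(\tau)),
\end{align*}
by \eqref{HR0}, \eqref{HR1} and the vanishing of $\w^{[q+1]} \wed \eta_j$ on
$X_0$.

Now take any $m$ vectors of $F_0$, and extend them to $\sg_1, \ldots, \sg_m$ by
Proposition \ref{normal}. Then at $t = 0$,
$$
 \sum_{j,k} g(\Th^g_{jk}\sg_j,\sg_k)
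 = \Big\|\sum_j \gamma_j(\sg_j)\Big\|^2
   + \Big\|\sum_j \eta_j(\sg_j)\Big\|^2 \ \ge\ 0.
$$
As the center $0$ was an arbitrary point of the base, the Hodge metric is
Nakano semi-positive.
\end{proof}

\end{document}
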